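\documentclass{article}
\usepackage[a4paper,outer=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mc}{\mathcal}

\title{Gy\'arf\'as--Sumner pairs of signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, for every linear forest $F$, signed graphs with no induced copy of $F$ and no switching of an all-negative $K_4$ have bounded balanced chromatic number. This completes the characterisation of Gy\'arf\'as--Sumner sets of order two.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. A \emph{signed graph} $G$ is a graph in which each edge is either positive or negative. We write $G^-$ for the spanning subgraph formed by the negative edges. Unless a sign is mentioned, adjacency, paths, cliques and connectivity refer to the underlying graph. In particular, $N(v)$ is the set of all neighbours of $v$. The path on $t$ vertices is $P_t$, and a \emph{linear forest} is a disjoint union of paths.

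\emph{Switching} a vertex changes the signs of all edges incident with it. A set of vertices is \emph{balanced} if every cycle within it has an even number of negative edges. The \emph{balanced chromatic number} $\chi_b(G)$, first studied by Zaslavsky~\cite{Z87}, is the least number of balanced sets covering $V(G)$. A stable set of $G^-$ is balanced, and a balanced set induces a bipartite subgraph of $G^-$, so
\begin{equation}\label{eq:neg}
\chi_b(G)\le \chi(G^-)\le 2\chi_b(G).
\end{equation}

A signed graph is \emph{$H$-free} if none of its induced subgraphs can be turned into a copy of $H$ by switching. Any two signings of a forest differ by switching, so signs need not be specified when $H$ is a forest. A finite set $\mc H$ of signed graphs is a \emph{GS set} if the signed graphs that are $H$-free for all $H\in\mc H$ have bounded balanced chromatic number. The \emph{negative clique} $(K_k,-)$ is the complete graph on $k$ vertices with all edges negative.

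Gy\'arf\'as~\cite{G75} and Sumner~\cite{S81} conjectured that excluding a complete graph and an induced forest bounds the chromatic number of a graph. Aubian, Ibiapina, Kuffner, Naserasr, Pujol, Robin and Zhou introduced GS sets to extend this question to signed graphs. They raised the problem of characterising the GS sets of order two, and obtained the following.

\begin{theorem}[Aubian et al.~\cite{signed}]\label{thm:known}
Let $H$ and $F$ be signed graphs with at least three vertices each.
\begin{itemize}
\item If $\{H,F\}$ is a GS set then, up to switching and exchanging $H$ and $F$, the signed graph $H$ is $(K_3,-)$ or $(K_4,-)$ and $F$ is a linear forest.
\item If $F$ is a linear forest, then $\{(K_3,-),F\}$ is a GS set.
\item If $F$ is a linear forest not containing $P_5$, then $\{(K_4,-),F\}$ is a GS set.
\end{itemize}
\end{theorem}

They left open all the pairs $\{(K_4,-),F\}$ in which the linear forest $F$ contains $P_5$. We settle all of these cases, showing that the necessary condition in Theorem~\ref{thm:known} is also sufficient.

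\begin{theorem}\label{thm:main}
For every linear forest $F$, the set $\{(K_4,-),F\}$ is a GS set.
\end{theorem}

More generally, we determine which signed complete graphs must be excluded together with a linear forest. A \emph{matched clique} is a signed complete graph whose negative edges form a matching, possibly empty. We write $M_m$ for the matched clique with $2m$ vertices and $m$ negative edges.

\begin{theorem}\label{thm:general}
Let $F$ be a linear forest with at least five vertices and at least one edge, and let $\mc K$ be a finite set of signed complete graphs. Then $\mc K\cup\{F\}$ is a GS set if and only if, up to switching, $\mc K$ contains a negative clique and a matched clique.
\end{theorem}

One member of $\mc K$ may play both roles: switching the two ends of a negative edge of $M_2$ gives $(K_4,-)$. The upper bounds in both theorems come from the following local-to-global statement, in which no clique is excluded.

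\begin{theorem}\label{thm:local}
Let $t\ge3$ and $c\ge1$ be integers, and let $G$ be a $P_t$-free signed graph. If $\chi(G^-[N(u)\cap N(v)])\le c$ for every negative edge $uv$, then $\chi(G^-)\le t^{t^2}c$.
\end{theorem}

When all edges are negative, this follows from the path argument of Gy\'arf\'as~\cite{G87}. The difficulty in general is that positive edges put chords in paths without contributing to $\chi(G^-)$. The proofs are arranged as follows.
\begin{itemize}
\item Theorem~\ref{thm:local} is proved in Section~\ref{sec:local}. Theorem~\ref{thm:main} and the `if' part of Theorem~\ref{thm:general} are deduced in Section~\ref{sec:GS}.
\item The `only if' part of Theorem~\ref{thm:general} is proved in Section~\ref{sec:matched}. In Section~\ref{sec:chordal} we show that excluding all induced cycles of length at least four, in place of a path, is not enough for Theorems~\ref{thm:main} and~\ref{thm:local}.
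\end{itemize}

\medskip

\textbf{Related results}:

The corresponding question for the dichromatic number was raised by Aboulker, Charbit and Naserasr~\cite{ACN21}. For unsigned graphs, Gy\'arf\'as~\cite{G87} proved that $P_t$-free graphs with clique number $\omega$ are $(t-1)^{\omega-1}$-colourable. A polynomial bound for $t=5$ is due to Nguyen~\cite{N25}, and a quasi-polynomial bound for every $t$ is given in~\cite{quasi}. These bounds do not apply here, because $(K_4,-)$-free signed graphs can have arbitrarily large cliques.

Our proof uses Gy\'arf\'as' path argument, the Gallai--Roy theorem~\cite{Gallai,Roy} and the standard partition into distance levels. The idea of measuring the density of a vertex to a set by the chromatic number of its non-neighbourhood appears in~\cite{N25}. An induction on the length of induced paths with a restricted first vertex is also used in~\cite{quasi}.

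\section{Proofs}

\subsection{Notation and the path argument}

Let $G$ be a signed graph. Two sets of vertices are \emph{anticomplete} if they are disjoint and no edge joins them. A set is \emph{connected} if it is non-empty and induces a connected subgraph, and the \emph{components} of a set are its maximal connected subsets. For $X\subseteq V(G)$, put
\[
\mu(X)=\chi(G^-[X]).
\]
The function $\mu$ is monotone and subadditive. If $X$ is non-empty, then $\mu(X)$ is the maximum of $\mu$ over the components of $X$.

Given disjoint sets $A$ and $C$, an \emph{$(A,C)$-path of length $j$} is an induced path $v_0v_1\dots v_j$ with $v_0\in A$ and $v_1,\dots,v_j\in C$. The next lemma is the argument of~\cite{G87}, applied to $\mu$.

\begin{lemma}\label{lem:gyarfas}
Let $t\ge3$ and $x\ge0$, let $G$ be a $P_t$-free signed graph, and let $X\subseteq V(G)$. If $\mu(N(v)\cap X)\le x$ for every $v\in X$, then $\mu(X)\le (t-2)x+1$.
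\end{lemma}

\begin{proof}
We first show the following by induction on $j\ge1$.

\smallskip
$(\star)$ If $C\subseteq X$ is connected, $v\in X\setminus C$ has a neighbour in $C$, and there is no $(\{v\},C)$-path of length $j$, then $\mu(C)\le (j-1)x$.
\smallskip

This is vacuous for $j=1$. Let $j\ge2$ and let $C'$ be a component of $C\setminus N(v)$. As $C$ is connected and meets $N(v)$, some $u\in C\cap N(v)$ has a neighbour in $C'$. There is no $(\{u\},C')$-path of length $j-1$, since $v$ would extend it. So $\mu(C')\le(j-2)x$. Together with $\mu(C\cap N(v))\le x$, this gives $(\star)$.

We may assume that $X$ is connected. Pick $v\in X$ and apply $(\star)$ with $j=t-1$ to each component of $X\setminus\{v\}$.
\end{proof}

\subsection{Common neighbourhoods of negative edges control $\chi(G^-)$}\label{sec:local}

In this subsection, $t$, $c$ and $G$ are fixed and satisfy the hypotheses of Theorem~\ref{thm:local}.

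A vertex $v$ is \emph{$x$-dense} to a set $Y$ if $\mu(Y\setminus N(v))\le x$. It is then $x$-dense to every subset of $Y$. A set $Y$ is \emph{$(A,x)$-pure} if every vertex of $A$ that has a neighbour in $Y$ is $x$-dense to $Y$. The main step is to show that a set with large $\mu$ has a pure subset with large $\mu$.

\begin{lemma}\label{lem:dense}
If $\mu(Y)>2x+c$, then no negative edge has both ends $x$-dense to $Y$.
\end{lemma}

\begin{proof}
If $uv$ were such an edge, the sets $Y\setminus N(u)$, $Y\setminus N(v)$ and $N(u)\cap N(v)$ would cover $Y$, giving $\mu(Y)\le 2x+c$.
\end{proof}

When a set $C$ is fixed and $K\subseteq C$, we denote by $\partial K$ the set of vertices of $C\setminus K$ with a neighbour in $K$. The next lemma rests on the fact that a path of negative edges cannot have chords if it descends through nested sets whose boundaries span no negative edge.

\begin{lemma}\label{lem:tree}
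Let $C\subseteq V(G)$, let $y\ge1$ be an integer, and let $\mc S$ be a family of non-empty subsets of $C$ with $C\in\mc S$. Suppose that for every $K\in\mc S$:
\begin{itemize}
\item $\partial K$ spans no negative edge, and
\item there is a family $\mc F_K\subseteq\mc S$, possibly empty, of pairwise anticomplete proper subsets of $K$ such that $R_K=K\setminus\bigcup\mc F_K$ satisfies $\mu(R_K)\le y$.
\end{itemize}
Then $\mu(C)\le ty$.
\end{lemma}

\begin{proof}
Form the finite rooted tree with root $C$ in which the children of a node $K$ are the members of $\mc F_K$. As $K$ ranges over the nodes, the sets $R_K$ partition $C$. Two nodes are anticomplete unless one is an ancestor of the other.

Suppose that $\mu(C)>ty$. Properly colour each $G^-[R_K]$ with colours $1,\dots,y$. For one of these colours, the set $Z$ of all vertices of $C$ with that colour satisfies $\mu(Z)>t$. Every negative edge within $Z$ joins $R_K$ to $R_L$ for some node $K$ and some proper descendant $L$ of $K$. Orient it from $R_K$ to $R_L$. By the Gallai--Roy theorem, every orientation of a graph with chromatic number at least $t$ has a directed path on $t$ vertices. Let $v_1\dots v_t$ be such a path in $G^-[Z]$, with $v_i\in R_{K_i}$. Then $K_1\supset K_2\supset\dots\supset K_t$, and $v_i\notin K_{i+1}$ for $i<t$.

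Let $1\le i\le t-2$. Neither $v_i$ nor $v_{i+1}$ lies in $K_{i+2}$, and $v_{i+1}\in\partial K_{i+2}$ because it is adjacent to $v_{i+2}$. The edge $v_iv_{i+1}$ is negative, so $v_i\notin\partial K_{i+2}$. Hence $v_i$ has no neighbour in $K_{i+2}$, which contains $v_{i+2},\dots,v_t$. Thus $v_1\dots v_t$ is an induced path of $G$, a contradiction.
\end{proof}

For $j\ge1$, put $x_j=t^{t(j-1)}c$.

\begin{lemma}\label{lem:pure}
Let $j,y\ge1$ be integers, and let $A,C\subseteq V(G)$ be disjoint sets with no $(A,C)$-path of length $j$. If $\mu(C)>ty$, then $C$ has an $(A,x_j)$-pure subset $Y$ with $\mu(Y)>y$.
\end{lemma}

\begin{proof}
We use induction on $j$, for all $y$, $A$ and $C$ simultaneously. If $j=1$, then $A$ and $C$ are anticomplete and we take $Y=C$.

Assume that the lemma holds for $j$, and put $x=x_j$. Note that $x_{j+1}=t^tx$ and that $tx\ge 2x+c\ge x+1$. Suppose that $A$, $C$ and $y$ form a counterexample for $j+1$. Passing to a component of $C$ with maximum $\mu$, we may assume that $C$ is connected. We will contradict Lemma~\ref{lem:tree}.

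Call a set $W\subseteq A\cup C$ \emph{rooted} if each of its components meets $A$. A \emph{cell} is a connected set $K\subseteq C$ such that
\begin{itemize}
\item $\partial K$ spans no negative edge, and
\item there is a rooted set $W$, anticomplete to $K$, in which every vertex of $\partial K$ has a neighbour.
\end{itemize}
We call $W$ a \emph{witness} for $K$. The set $C$ is a cell, with the empty set as a witness.

\medskip
\noindent\textbf{Claim 1.} \emph{Let $W$ be rooted, let $B\subseteq C$ be anticomplete to $W$, and let $S\subseteq C\setminus W$ be a set of vertices that each have a neighbour in $W$. Then $S\cap B=\emptyset$ and there is no $(S,B)$-path of length $j$.}
\smallskip

The first assertion is clear. Suppose that $sb_1\dots b_j$ is an $(S,B)$-path. Since $W$ is rooted, $G[W\cup\{s\}]$ contains a path from $A$ to $s$. A shortest such path $Q$ is induced, has at least one edge, and has all its vertices in $C$ except the first. As $B$ is anticomplete to $W$, following $Q$ by $b_1\dots b_j$ gives an $(A,C)$-path of length at least $j+1$. Its initial segment of length $j+1$ contradicts the hypothesis. This proves Claim~1.

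\medskip
\noindent\textbf{Claim 2.} \emph{Let $K$ be a cell and let $R\subseteq K$ with $\mu(R)>y$. Then there are a cell $K'\subsetneq K$ and a set $Y\subseteq R\cap K'$ such that $\mu(Y)>tx$ and every vertex of $\partial K'$ is $x$-dense to $Y$.}
\smallskip

Since we have a counterexample, $R$ is not $(A,x_{j+1})$-pure. So some $a\in A$ has a neighbour in $R$ and satisfies $\mu(R\setminus N(a))>t^tx$. Let $W$ be a witness for $K$, and put
\[
W_0=W\cup\{a\},\qquad B_0=R\setminus N(a).
\]
We construct rooted sets $W_0\subseteq\dots\subseteq W_{t-1}$ and sets $B_0\supseteq\dots\supseteq B_{t-1}$ such that $B_i$ is anticomplete to $W_i$ and $\mu(B_i)>t^{t-i}x$. These properties hold for $i=0$. For $1\le i\le t$, once $W_{i-1}$ is defined, let
\[
S_i=\{v\in C\setminus(W_0\cup S_1\cup\dots\cup S_{i-1}) : v\text{ has a neighbour in }W_{i-1}\}.
\]
The construction will ensure that $W_{i-1}\subseteq W_0\cup S_1\cup\dots\cup S_{i-1}$, so $S_i$ is disjoint from $W_{i-1}$. By Claim~1, there is no $(S_i,B_{i-1})$-path of length $j$. If $i\le t-1$, the induction hypothesis gives an $(S_i,x)$-pure set $B_i\subseteq B_{i-1}$ with $\mu(B_i)>t^{t-i}x$. We then put
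\[
W_i=W_{i-1}\cup\{v\in S_i : v\text{ has no neighbour in }B_i\}.
\]
This set is rooted and anticomplete to $B_i$, as required.

We show that $S_t=\emptyset$. For $i\ge2$, a vertex of $S_i$ has no neighbour in $W_{i-2}$, since otherwise it would belong to $S_1\cup\dots\cup S_{i-1}$. Hence it has a neighbour in $W_{i-1}\setminus W_{i-2}\subseteq S_{i-1}$. Starting from $s_t\in S_t$, we would thus obtain a path $s_t\dots s_1$ with $s_h\in S_h\cap W_h$ for every $h<t$. This path is induced, because $s_h\in W_{i-2}$ whenever $h\le i-2$. As $G$ is $P_t$-free, $S_t$ is empty.

Put $W'=W_{t-1}$, and let $Y$ be a component of $B_{t-1}$ with $\mu(Y)>tx$. Let $K'$ be the component containing $Y$ of the set of vertices of $C\setminus W'$ that have no neighbour in $W'$. Consider $v\in\partial K'$. As $K'$ is anticomplete to $W'$, we have $v\notin W'$, and by the maximality of $K'$, the vertex $v$ has a neighbour in $W'$. Since $S_t=\emptyset$, it follows that $v\in S_i\setminus W_i$ for some $i\le t-1$. So $v$ has a neighbour in $B_i$, and by purity it is $x$-dense to $B_i$, and hence to $Y$. By Lemma~\ref{lem:dense}, $\partial K'$ spans no negative edge. Therefore $K'$ is a cell with witness $W'$.

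Every vertex of $\partial K$ has a neighbour in $W\subseteq W'$, so $K'$ is disjoint from $\partial K$. As $K'$ is connected and meets $K$, we have $K'\subseteq K$. The inclusion is strict, since $a\in W'$ has a neighbour in $K$ and none in $K'$. This proves Claim~2.

\medskip
\noindent\textbf{Claim 3.} \emph{For every cell $K$, there is a family $\mc F$ of pairwise anticomplete cells, each properly contained in $K$, such that $\mu(K\setminus\bigcup\mc F)\le y$.}
\smallskip

Among all families of pairwise anticomplete cells properly contained in $K$, including the empty family, choose $\mc F$ with the largest union. Put $R=K\setminus\bigcup\mc F$, suppose that $\mu(R)>y$, and let $K'$ and $Y$ be given by Claim~2.

Let $L\in\mc F$, and suppose that there is a vertex $w\in L\cap\partial K'$. Since $Y\subseteq R$ is disjoint from $L$, we have $Y\cap N(w)\subseteq\partial L$, so $\mu(Y\cap N(w))\le1$. But $w$ is $x$-dense to $Y$, so $\mu(Y)\le x+1\le tx$, a contradiction. Thus $L$ is disjoint from $\partial K'$. Being connected, $L$ is either contained in $K'$ or anticomplete to $K'$.

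Remove from $\mc F$ the cells contained in $K'$, and add $K'$. The result is again a family of pairwise anticomplete cells properly contained in $K$. Its union contains $\bigcup\mc F$ and the non-empty set $Y\subseteq R$, contrary to the choice of $\mc F$. This proves Claim~3.

\medskip
By Claim~3, Lemma~\ref{lem:tree} applies to the family of all cells. It gives $\mu(C)\le ty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $x=x_{t-1}$ and $y=2tx$. Since $2ty=4t^2\cdot t^{t^2-2t}c\le t^{t^2}c$, it is enough to show that $\chi(G^-)\le 2ty$. Suppose not. Take a component of the graph $G^-$ with chromatic number more than $2ty$, and a vertex $r$ in it. Let $L_i$ be the set of vertices at distance $i$ from $r$ in $G^-$. No negative edge joins $L_i$ to $L_{i'}$ when $|i-i'|\ge2$, so $\mu(L_i)>ty$ for some $i$, and clearly $i\ge1$.

As $G$ is $P_t$-free, there is no $(L_{i-1},L_i)$-path of length $t-1$. By Lemma~\ref{lem:pure}, there is an $(L_{i-1},x)$-pure set $Y\subseteq L_i$ with $\mu(Y)>y$. Every $v\in Y$ is joined by a negative edge to some $u\in L_{i-1}$, and this vertex $u$ is $x$-dense to $Y$. Hence
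\[
\mu(N(v)\cap Y)\le\mu(N(u)\cap N(v))+\mu(Y\setminus N(u))\le c+x\le 2x.
\]
Lemma~\ref{lem:gyarfas} now gives $\mu(Y)\le 2(t-2)x+1\le y$, a contradiction.
\end{proof}

\subsection{A path, a negative clique and a matched clique form a GS set}\label{sec:GS}

In the next statement, copies are required to have exactly the given signs, with no switching.

\begin{theorem}\label{thm:bound}
Let $t\ge3$, $k\ge2$ and $m\ge1$. If a $P_t$-free signed graph $G$ contains no copy of $(K_k,-)$ and no copy of $M_m$, then
\[
\chi_b(G)\le\chi(G^-)\le\bigl(3t^{t^2}\bigr)^{k+m-3}.
\]
\end{theorem}

\begin{proof}
The first inequality is part of~\eqref{eq:neg}. For the second, we use induction on $k+m$. If $k=2$ or $m=1$, there is no negative edge and the bound holds. Otherwise, put $b=(3t^{t^2})^{k+m-4}$ and let $uv$ be a negative edge. The set $N(u)\cap N(v)$ is covered by:
\begin{itemize}
\item the set of vertices joined to $u$ by a negative edge, which contains no copy of $(K_{k-1},-)$;
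\item the set of vertices joined to $v$ by a negative edge, which contains no copy of $(K_{k-1},-)$;
\item the set of vertices joined to both $u$ and $v$ by positive edges, which contains no copy of $M_{m-1}$.
\end{itemize}
By induction, $\mu(N(u)\cap N(v))\le 3b$. The result follows from Theorem~\ref{thm:local} with $c=3b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the `if' part of Theorem~\ref{thm:general}]
A linear forest $F$ is an induced subgraph of $P_t$ for $t=2|V(F)|+1$, so $F$-free signed graphs are $P_t$-free. A $(K_4,-)$-free signed graph contains neither $(K_4,-)$ nor $M_2$. If it is also $P_t$-free, Theorem~\ref{thm:bound} bounds its balanced chromatic number by $27t^{3t^2}$. This gives Theorem~\ref{thm:main}.

A negative clique or matched clique on at most $n$ vertices is an induced subgraph of $(K_n,-)$ or $M_n$, respectively. So the `if' part of Theorem~\ref{thm:general} follows from Theorem~\ref{thm:bound} with $k$ and $m$ large enough.
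\end{proof}

\subsection{Constructions}

\subsubsection{A matched clique must be excluded}\label{sec:matched}

\begin{lemma}\label{lem:construction}
For every $k$, there is a signed graph $G$ with $\chi(G^-)\ge k$ such that every clique of $G$ induces a matched clique, and $G$ is $F$-free for every linear forest $F$ with at least five vertices and at least one edge.
\end{lemma}

\begin{proof}
By a theorem of Erd\H{o}s~\cite{E59}, there is a graph $H$ with girth at least $9$ and chromatic number at least $k$. Define $G$ on $V(H)$ as follows. Two distinct vertices are joined by a negative edge if they are adjacent in $H$, are non-adjacent if they are at distance $2$ in $H$, and are joined by a positive edge otherwise. Then $G^-=H$. Two neighbours in $H$ of the same vertex are non-adjacent in $G$, so the negative edges within any clique form a matching.

Let $ab$ be an edge of $G$. We claim that at most one other vertex is adjacent to neither $a$ nor $b$. Suppose that $p$ and $q$ are such vertices. Each is joined to each of $a,b$ by a path of length $2$ in $H$. The union $T$ of these four paths is connected and has at most eight edges, so it is a tree. The distance between $a$ and $b$ in $T$ is $2$ or $4$. It is not $2$, because $H$ is triangle-free and $ab$ is an edge of $G$. So $p$ and $q$ are both the middle vertex of the path of $T$ from $a$ to $b$, and $p=q$.

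Now let $F$ be as in the statement, and let $ab$ be an edge of $F$ where $a$ has degree one. At most one other vertex of $F$ has a neighbour in $\{a,b\}$, so at least two have none. Hence $G$ is $F$-free.
\end{proof}

\begin{proof}[Proof of the `only if' part of Theorem~\ref{thm:general}]
Suppose that $\mc K\cup\{F\}$ is a GS set. Negative cliques are $F$-free and, by~\eqref{eq:neg}, have unbounded balanced chromatic number. So some member of $\mc K$ is a negative clique up to switching. The same argument, applied to the signed graphs of Lemma~\ref{lem:construction}, shows that some member of $\mc K$ is a matched clique up to switching.
\end{proof}

\subsubsection{Excluding $(K_4,-)$ is not enough in signed chordal graphs}\label{sec:chordal}

A graph is \emph{chordal} if all its induced cycles are triangles. Chordality is preserved by adding a vertex adjacent to all the others, and by gluing two chordal graphs along a clique~\cite{D61}. The following construction adapts the method used by Aboulker, Aubian and Steiner~\cite{AAS22} to force rainbow transitive tournaments in orientations of chordal graphs.

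\begin{theorem}\label{thm:chordal}
For every $k\ge1$, there is a signed chordal graph $G_k$ with $\chi(G_k^-)\ge k$ in which the negative edges within any clique, if there are any, have a common end.
\end{theorem}

\begin{proof}
Let $\mc C$ be the class of signed chordal graphs whose cliques have the stated property. Call a clique \emph{positive} if all its edges are positive. We take a single vertex for $G_1$. Given $G_k$, put $H_1=G_k$. For $1\le i<k$, obtain $H_{i+1}$ from $H_i$ by adding, for each positive clique $Q$ of size $i$ in $H_i$, a new copy of $G_k$ and all edges between $Q$ and this copy, with positive sign. A clique that meets this copy lies in its union with $Q$, and has all its negative edges inside the copy. So every $H_i$ belongs to $\mc C$.

In every proper colouring of $H_i^-$, some positive clique of size $i$ receives $i$ distinct colours. This is clear for $i=1$. If $Q$ is such a clique in $H_i$ and $i<k$, then the copy of $G_k$ attached to $Q$ receives at least $k$ colours, so one of its vertices extends $Q$ to such a clique in $H_{i+1}$.

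Obtain $G_{k+1}$ from $H_k$ by adding, for each positive clique $Q$ of size $k$, a new vertex joined to all of $Q$ by negative edges. Then $G_{k+1}\in\mc C$. In any proper colouring of $G_{k+1}^-$, one of the new vertices sees $k$ distinct colours through negative edges, so $\chi(G_{k+1}^-)\ge k+1$.
\end{proof}

The negative edges of a switching of $(K_4,-)$ form a $K_4$, a triangle or a perfect matching, so $G_k$ is $(K_4,-)$-free. Moreover, the common neighbourhood of the ends of a negative edge of $G_k$ spans no negative edge. Thus Theorems~\ref{thm:main} and~\ref{thm:local} both fail if the excluded forest is replaced by the assumption of chordality, the latter already for $c=1$.

\section{Further works}

Theorem~\ref{thm:general} concerns linear forests. Suppose instead that the forest $F$ has a vertex of degree at least three. There are claw-free, $(K_3,-)$-free signed graphs with arbitrarily large balanced chromatic number~\cite{signed}, and all their cliques are balanced. So if $\mc K\cup\{F\}$ is a GS set, then up to switching $\mc K$ contains an all-positive clique as well as a negative clique. By Ramsey's theorem, excluding both bounds the clique number, so the Gy\'arf\'as--Sumner conjecture for $F$ implies that this condition is sufficient. The remaining forests are the linear forests with at most four vertices or with no edge. For these, Theorem~\ref{thm:bound} still gives a sufficient condition, but we have not determined all the sets $\mc K$.

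We have not tried to optimise the constants. The dependence on $c$ in Theorem~\ref{thm:local} must be at least linear, as negative cliques show, but we do not know whether the factor $t^{t^2}$ can be replaced by a polynomial in $t$.

\end{document}
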